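\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cla}[thm]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
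\newcommand{\Ws}{W^{\mathrm{s}}}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\Wuu}{W^{\mathrm{uu}}}
\newcommand{\Wloc}{W^{\mathrm{s}}_{\mathrm{loc}}}
\newcommand{\Jc}{\mathrm{J}^{\mathrm{c}}}

\begin{document}

\title[Nonhyperbolic measures from bounded Birkhoff sums]
{Nonhyperbolic ergodic measures with positive entropy and full support:
a proof by bounded Birkhoff sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonatti, D\'\i az, and Kwietniak proved that, $C^1$-open and densely, a robustly
transitive partially hyperbolic diffeomorphism with one-dimensional nonhyperbolic
centre has an ergodic measure with zero central exponent, full support, and
entropy locally bounded away from zero. We give a short proof of this theorem and
of its companion for Birkhoff averages. We first replace the given continuous
function by one with the same integrals against all invariant measures and with
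bounded distortion along strong unstable discs. A greedy rule then returns the
Birkhoff sums to one fixed interval, and no control at several scales is needed.
\end{abstract}

\keywords{Birkhoff sum, entropy, ergodic measure, Lyapunov exponent,
nonhyperbolic measure, partial hyperbolicity, transitivity}
\subjclass[2020]{37D25, 37D30, 37A35}

\maketitle

\section{Introduction}

This note starts from a question of method: \emph{Is a construction on infinitely
many time scales really needed to make a Lyapunov exponent of a
$C^1$-diffeomorphism vanish on a large ergodic measure?} Such constructions have
been the standard tool since \cite{GIKN}. The logarithm of the central derivative
is only continuous, so its Birkhoff sums along nearby orbits can drift apart, and
the errors made at one scale are corrected at the next. We show that this drift
can be removed before the construction begins. The outcome is a short proof of the
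following result of Bonatti, D\'\i az, and Kwietniak \cite{BDK}, whose complete
form is given in Theorems~\ref{t.exponent} and~\ref{t.average}.

\begin{theorem*}
In each dimension $n\ge3$ there are a closed manifold $M$, a nonempty open set
$\cU\subset\Diff^1(M)$, and $c>0$ such that each $f\in\cU$ preserves a measure
which has a zero Lyapunov exponent and
\begin{enumerate}
\item is ergodic,
\item has support $M$,
\item has entropy at least $c$.
\end{enumerate}
\end{theorem*}

\subsection{Precise results for robustly transitive diffeomorphisms}
Let $M$ be a closed manifold. Measures are Borel probabilities, a \emph{saddle} is
a hyperbolic periodic point, and $\mu_p$ is the invariant measure on the orbit
$\cO(p)$ of a periodic point $p$. Let $\RT(M)$ be the open set of those
$f\in\Diff^1(M)$ such that
\begin{itemize}
\item every diffeomorphism $C^1$-close to $f$ has a dense orbit;
\item $f$ has two saddles of different indices;
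\item $f$ has a dominated splitting
$TM=E^{\mathrm{ss}}\oplus E^{\mathrm c}\oplus E^{\mathrm{uu}}$ into nontrivial
bundles, with $E^{\mathrm{ss}}$ uniformly contracted, $E^{\mathrm{uu}}$ uniformly
expanded, and $\dim E^{\mathrm c}=1$.
\end{itemize}
The function $\Jc_f=\log\|Df|_{E^{\mathrm c}}\|$ is continuous and varies
continuously with $f$ in the uniform norm. The central Lyapunov exponent of an
ergodic measure $\mu$ is $\int\Jc_f\,d\mu$, and $\mu$ is \emph{nonhyperbolic} when
this number is zero.

\begin{thm}\label{t.exponent}
There is an open and dense set $\cZ(M)\subset\RT(M)$ with the following property.
Each $f\in\cZ(M)$ has a neighbourhood $\cV_f$ and a constant $c_f>0$ such that
every $g\in\cV_f$ has a nonhyperbolic ergodic measure with support $M$ and entropy
at least $c_f$.
\end{thm}

The Theorem above follows, because $\RT(\mathbb T^n)\neq\emptyset$ for $n\ge3$,
see \cite{BD}. In the next statement the indices of the saddles are arbitrary.

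\begin{thm}\label{t.average}
Let $p_f,q_f$ be saddles depending continuously on $f$ in an open set
$\cU\subset\RT(M)$, and let $\varphi\colon M\to\RR$ be continuous with
\[
\int\varphi\,d\mu_{q_f}<0<\int\varphi\,d\mu_{p_f}\qquad\text{for all }f\in\cU .
\]
There is an open and dense set $\cV\subset\cU$ with the following property. Each
$f\in\cV$ has a neighbourhood $\cV_f$ and a constant $c_f>0$ such that every
$g\in\cV_f$ has an ergodic measure $\mu$ with support $M$, entropy at least $c_f$,
and $\int\varphi\,d\mu=0$.
\end{thm}

\begin{rem}
These are Theorems 1.1 and 1.2 of \cite{BDK}. To have a single measure $\mu_g$ for
each $g$, as there, pick among the ergodic fully supported measures with zero
average one whose entropy is at least half the supremum, and halve $c_f$.
\end{rem}

\subsection{Previous results on nonhyperbolic ergodic measures}
The first open sets of diffeomorphisms with nonhyperbolic ergodic measures were
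found in \cite{KN} by the periodic approximation method of \cite{GIKN}. This
method can give full support \cite{BDG,BZ}, but it always gives zero entropy
\cite{KL}. Bochi, Bonatti, and D\'\i az introduced flip-flop families and obtained
positive entropy in \cite{BBD}, and they obtained full support in \cite{BDB}. The
two properties were combined in \cite{BDK}. Another proof of the Theorem, related
to the Feldman--Katok convergence of \cite{KL}, is due to {\L}\k{a}cka \cite{L}.

\subsection{Comparison of the constructions}
The proof in \cite{BDK} builds, by induction on scales, an orbit whose averages
are controlled outside a long sparse tail, and takes from \cite{BDB} the
consequences of this control. For the entropy, the tail is made rational and the
flip-flop family is doubled. The estimate then comes from the disjointness of
Bernoulli and zero entropy systems and from Abramov's formula. None of these steps
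is used here.

Our starting point is a remark in \cite{BBD}: for a H\"older function a much
simpler strategy keeps the Birkhoff \emph{sums} bounded. That strategy is set
aside there because H\"older regularity is not available on $C^1$-open sets. We
observe in Lemma~\ref{l.distortion} that it applies to every continuous function.
Write $\varphi$ as a series of Lipschitz functions and evaluate each term
sufficiently far in the past. The integrals do not change, and the new function
has bounded distortion. This device is modelled on the Sinai--Bowen reduction to
functions of one-sided sequences \cite[Lemma~1.6]{Bow}, with a weak coboundary in
the sense of \cite{BJ} in place of a coboundary.

After that, orbits are built from rounds of one kind: make a free binary choice,
visit an open set, and bring the sum back to a fixed interval. Rare long
excursions as a source of support come from \cite{BDG,BDB}, free choices as a
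source of entropy come from \cite{BBD,BDK}, and our timetable of rounds is a
simple relative of the Toeplitz tail of \cite{BDK}. The entropy is estimated by
counting separated orbits.

As in \cite{BDK}, the perturbation theory is quoted. We use the existence of a
blender linked to a saddle, and results implying that $M$ is a homoclinic class.
For Theorem~\ref{t.average} we also use the generic density of periodic measures.
These facts are stated in Section~\ref{ss.quoted}. No result of \cite{BDK} is
used, and no earlier result on the existence of measures with zero average.

\subsection{Control of sums, support, and entropy}
Let $f$ be a homeomorphism of a compact metric space $(X,d)$ and let
$\varphi\colon X\to\RR$ be continuous. Write
$S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$, and let $\|\cdot\|$ be the uniform
norm. The following is a variant of the flip-flop families with sojourns of
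\cite{BDB}.

\begin{defn}\label{d.family}
Let $\fD$ be a nonempty family of nonempty compact subsets of $X$, called
\emph{plaques}. A \emph{cylinder of length $n\ge0$} is a set $f^{-n}(D)$ with
$D\in\fD$, always considered together with $n$. We call $\fD$ a \emph{flip-flop
family with visits} for $\varphi$, of \emph{step} $N\ge1$, if:
\begin{enumerate}[(F1)]
\item there are $c_0>0$ and $0<\lambda<1$ such that cylinders of length $n$ have
diameter at most $c_0\lambda^n$;
\item every plaque contains cylinders $C^+$ and $C^-$ of length $N$ such that
$S_N\varphi>2$ on $C^+$ and $S_N\varphi<-2$ on $C^-$;
\item for every nonempty open set $U$ there is $n(U)$ such that every plaque
contains a cylinder $C$ of length $n(U)$ with $f^i(C)\subset U$ for some
$0\le i<n(U)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{t.criterion}
Suppose that $\varphi$ has a flip-flop family with visits of step $N$, and let
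$A\ge\|\varphi\|+1$ be an integer. Then $f$ has an ergodic measure $\nu$ with
\[
\supp\nu=X,\qquad \int\varphi\,d\nu=0,\qquad h_\nu(f)\ge\frac{\log2}{12AN^2}.
\]
\end{thm}

The bound involves neither the modulus of continuity of $\varphi$ nor the times
$n(U)$. The local uniformity in Theorems~\ref{t.exponent} and~\ref{t.average} will
therefore reduce to a condition on $N$ iterates, which is open.

\subsection*{Organisation of the paper}
Section~\ref{s.sums} constructs the rounds. In Section~\ref{s.measure} we
concatenate them and prove Theorem~\ref{t.criterion}. Section~\ref{s.robust}
deduces Theorems~\ref{t.exponent} and~\ref{t.average}.

\section{Flip-flop families and bounded Birkhoff sums}\label{s.sums}

In this section and the next we assume the hypotheses of
Theorem~\ref{t.criterion}.

\subsection{Bounded distortion}

\begin{lem}\label{l.distortion}
There are a continuous function $\psi$ and a constant $B$ such that
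\begin{enumerate}[(a)]
\item $\|\psi-\varphi\|\le1/N$;
\item $\int\psi\,d\mu=\int\varphi\,d\mu$ for every invariant measure $\mu$;
\item $|S_n\psi(x)-S_n\psi(y)|\le B$ whenever $x,y$ lie in one cylinder of
length $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Lipschitz functions are dense in $C(X)$, so $\varphi=\sum_{k\ge0}\varphi_k$ with
each $\varphi_k$ Lipschitz and $\sum_{k\ge1}\|\varphi_k\|\le1/(2N)$. Let $d_0=0$,
and for $k\ge1$ take an integer $d_k\ge0$ with
$\Lip(\varphi_k)\lambda^{d_k}\le2^{-k}$. Put
\[
\psi=\sum_{k\ge0}\varphi_k\circ f^{-d_k}.
\]
The series converges uniformly, and (a) and (b) follow. If $x,y$ lie in a cylinder
of length $n$ and $0\le i<n$, then $f^{i-d_k}(x)$ and $f^{i-d_k}(y)$ lie in a
cylinder of length $n-i+d_k$. By (F1),
\[
|\psi(f^i(x))-\psi(f^i(y))|
\le\sum_{k\ge0}\Lip(\varphi_k)\,c_0\lambda^{n-i+d_k}
\le c_0(\Lip(\varphi_0)+1)\lambda^{n-i}.
\]
Summing over $i$ gives (c) with $B=c_0(\Lip(\varphi_0)+1)/(1-\lambda)$.
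\end{proof}

Fix $\psi$ and $B$. By (a) we have $\|\psi\|\le A$, and the cylinders in (F2)
satisfy $S_N\psi>1$ on $C^+$ and $S_N\psi<-1$ on $C^-$.

\subsection{Rounds}
Let $C=f^{-t}(D)$ be a cylinder of length $t$. Its \emph{height} is
\[
\hgt(C)=\max_{C}|S_t\psi|.
\]
If $C'\subset D$ is a cylinder of length $n$, then $f^{-t}(C')\subset C$ is a
cylinder of length $t+n$, the \emph{extension} of $C$ by $C'$. Since
$S_{t+n}\psi=S_t\psi+(S_n\psi)\circ f^t$, its height is at most $\hgt(C)+An$. Put
$\beta=B+AN$ and call $C$ \emph{balanced} if $\hgt(C)\le\beta$.

\begin{lem}\label{l.greedy}
The extension of $C$ by one of $C^+$, $C^-$ has height at most
$\max\{\beta,\hgt(C)-1\}$.
\end{lem}

\begin{proof}
If $S_t\psi\ge0$ on $C$, extend by $C^-$. The new sums lie in $[-AN,\hgt(C)-1]$.
If $S_t\psi\le0$ on $C$, extend by $C^+$ and argue symmetrically. If $S_t\psi$
takes both signs on $C$, then $\hgt(C)\le B$ by Lemma~\ref{l.distortion}(c), and
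both extensions are balanced.
\end{proof}

For a nonempty open set $U$ let $\ell(U)=(N+n(U))(1+AN)$.

\begin{lem}[One round]\label{l.round}
Let $C$ be a balanced cylinder of length $t$, let $s\in\{+,-\}$, and let $U$ be
nonempty and open. Then $C$ contains a balanced cylinder of length $t+\ell(U)$ all
of whose points $x$ satisfy
\[
s\,S_N\varphi(f^t(x))>2\qquad\text{and}\qquad
f^j(x)\in U\ \text{ for some }t\le j<t+\ell(U).
\]
\end{lem}

\begin{proof}
Extend $C$ by $C^s$, and then by a cylinder given by (F3). The height is now at
most $\beta+A(N+n(U))$. Apply Lemma~\ref{l.greedy} exactly $A(N+n(U))$ times.
\end{proof}

\section{Support, average, and entropy. Proof of
Theorem~\ref{t.criterion}}\label{s.measure}

\subsection{The timetable}
Choose nonempty open sets $U_0,U_1,\dots$ such that every nonempty open set
contains some $\overline{U_k}$. By (F2) we may take $n(X)=N$. Inserting enough
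copies of $X$ in the list, we arrange that $n(U_k)\le N+k$ for all $k$. With
$\ell_k=\ell(U_k)$ we get
\begin{equation}\label{e.L}
L:=\sum_{k\ge0}2^{-k}\ell_k\le(4N+2)(1+AN)\le12AN^2 .
\end{equation}

The \emph{type} $\kappa(i)$ of an integer $i\ge1$ is the largest $k$ such that
$2^k$ divides $i$. The types thus run through $0,1,0,2,0,1,0,3,\dots$, and
\begin{equation}\label{e.count}
\card\{1\le i\le m:\kappa(i)=k\}\le2^{-k}m .
\end{equation}
Put $t_0=0$ and $t_m=\sum_{i=1}^m\ell_{\kappa(i)}$, so that $m\le t_m\le Lm$. We
call the time interval $[t_{i-1},t_i)$ the \emph{$i$-th round}, of type
$\kappa(i)$.

Let $w=(w_i)_{i\ge1}$ be a sequence of signs. Start from any plaque, which is a
balanced cylinder of length $0$, and apply Lemma~\ref{l.round} successively with
$s=w_i$ and $U=U_{\kappa(i)}$. The resulting cylinders are nested nonempty compact
sets, so they have a common point $x_w$. For all $i\ge1$,
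\begin{gather}
|S_{t_i}\psi(x_w)|\le\beta,\label{e.sum}\\
w_i\,S_N\varphi(f^{t_{i-1}}(x_w))>2,\label{e.sign}\\
f^j(x_w)\in U_{\kappa(i)}\ \text{ for some $j$ in the $i$-th round.}\label{e.visit}
\end{gather}

\subsection{Entropy}
We use Misiurewicz's lemma from the proof of the variational principle
\cite[Lemma~4.5.2]{KH}: if $\eps>0$ and the sets $E_n$ are $(n,\eps)$-separated,
then the measures
\[
\mu_n=\frac1{n\card E_n}\sum_{x\in E_n}\sum_{j=0}^{n-1}\delta_{f^j(x)}
\]
have an invariant weak$^*$ accumulation point $\mu$ with
$h_\mu(f)\ge\limsup_n\frac1n\log\card E_n$.

Take $\eps>0$ such that $|S_N\varphi(x)-S_N\varphi(y)|\le4$ whenever
$d(x,y)\le\eps$. Let
\[
E_n=\{x_w: w_i=+\text{ for all }i>n/L\}.
\]
If $w_i\ne w'_i$ for some $i\le n/L$, then by \eqref{e.sign} the orbits of $x_w$
and $x_{w'}$ are more than $\eps$ apart at time $t_{i-1}<n$. So $E_n$ is
$(n,\eps)$-separated and has $2^{\lfloor n/L\rfloor}$ elements. We fix the measure
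$\mu$ given by the lemma. It satisfies
\begin{equation}\label{e.entropy}
h_\mu(f)\ge(\log2)/L .
\end{equation}

\subsection{Support and average}
For $k\ge1$ let $\tau_k=t_{2^k-1}$. Let $G_k$ be the set of points that belong to
an orbit segment $\{z,f(z),\dots,f^{\tau_k-1}(z)\}$ which meets each of
$\overline{U_0},\dots,\overline{U_{k-1}}$ and satisfies
$|S_{\tau_k}\psi(z)|\le2\beta$. The set $G_k$ is closed.

\begin{cla}\label{c.full}
$\mu(G_k)\to1$ as $k\to\infty$.
\end{cla}

\begin{proof}
Delete the rounds of type at least $k$, that is, those whose number is a multiple
of $2^k$. What remains consists of runs of $2^k-1$ consecutive rounds. The types in
each run are $\kappa(1),\dots,\kappa(2^k-1)$, so the run lasts $\tau_k$ iterates
and contains each of the types $0,\dots,k-1$. By \eqref{e.sum} and
\eqref{e.visit}, $f^j(x_w)\in G_k$ for every $w$ and every time $j$ in a run.

Only the first $n$ rounds can meet $[0,n)$. By \eqref{e.count}, the deleted ones
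among them have total length at most $n\eps_k$, where
$\eps_k=\sum_{j\ge k}2^{-j}\ell_j$. Hence $\mu_n(G_k)\ge1-\eps_k$ for all $n$, and
$\mu(G_k)\ge1-\eps_k$ because $G_k$ is closed. Finally $\eps_k\to0$ by
\eqref{e.L}.
\end{proof}

By the claim, the set $G$ of points lying in infinitely many $G_k$ has
$\mu(G)=1$. So almost every ergodic component of $\mu$ gives full measure to $G$.
The entropy of $\mu$ is the average of the entropies of its components
\cite[Theorem~8.4]{Wal}. By \eqref{e.entropy} there is therefore an ergodic
measure $\nu$ with $\nu(G)=1$ and $h_\nu(f)\ge(\log2)/L$.

Choose $y\in G\cap\supp\nu$ whose forward and backward Birkhoff averages of $\psi$
both converge to $I=\int\psi\,d\nu$. The orbit of $y$ lies in $\supp\nu$ and meets
every $\overline{U_k}$, so $\supp\nu=X$. For $a,b\ge0$ we have
\[
\sum_{j=-a}^{b-1}\psi(f^j(y))=(a+b)I+o(a+b)\qquad\text{as }a+b\to\infty .
\]
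Since $y\in G$, the left side has modulus at most $2\beta$ for some pairs with
$a+b=\tau_k$ arbitrarily large. Thus $I=0$, and $\int\varphi\,d\nu=0$ by
Lemma~\ref{l.distortion}(b). In view of \eqref{e.L}, Theorem~\ref{t.criterion} is
proved.\qed

\section{Robustly transitive diffeomorphisms}\label{s.robust}

\subsection{Geometric ingredients}\label{ss.quoted}
For $g\in\RT(M)$ let $\Wuu_g(x,r)$ be the closed ball of radius $r$ about $x$ in
its strong unstable leaf. Compact discs in these leaves vary continuously with
$(g,x)$ in the $C^1$ topology \cite{HPS}. When working near a given $f$, we fix a
Riemannian metric and $\lambda<1$ such that, for all $g$ near $f$, the map $g^{-1}$
contracts distances in the leaves by the factor $\lambda$. Lyapunov exponents do
not depend on this choice.

A saddle $q$ is \emph{centre contracting} if its central exponent is negative. In
that case $\Wu(\cO(q))$ is the union of the strong unstable leaves through
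$\cO(q)$, and $\Ws(\cO(q))$ is tangent to $E^{\mathrm{ss}}\oplus E^{\mathrm c}$.
Every intersection of $\Ws(\cO(q))$ with a strong unstable leaf is thus
transverse. In particular, writing $q_g$ for the continuation of a centre
contracting saddle $q$ of $f$,
\begin{equation}\label{e.local}
\Wuu_g(x,1)\cap\Wloc(\cO(q_g))\ne\emptyset
\quad\text{for all $x$ near $\cO(q)$ and all $g$ near $f$.}
\end{equation}
A \emph{compact piece} of $\Ws(\cO(q))$ is a compact set which some iterate maps
into $\Wloc(\cO(q))$. Its forward iterates converge uniformly to $\cO(q)$. The
\emph{homoclinic class} $H(q)$ is the closure of the set of transverse
intersections of $\Ws(\cO(q))$ and $\Wu(\cO(q))$.

We quote four published results.
\begin{enumerate}[(R1)]
\item \cite{BDU,HHU} On an open and dense subset of $\RT(M)$, at least one of the
two strong foliations has all its leaves dense.
\item \cite[Theorem~E]{BDPR} If two saddles $p_g,q_g$ of different indices depend
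continuously on $g$ in an open set $\cW\subset\RT(M)$, then $H(p_g)=H(q_g)$ on an
open and dense subset of $\cW$.
\item \cite[Sections 3--5]{BBD} Every $f$ in a dense subset of $\RT(M)$ has a
centre contracting saddle $q$, a compact piece $K$ of $\Ws(\cO(q))$, a compact set
$Q$, and a family $\fB$ of $C^1$-discs in $Q$ of dimension $\dim E^{\mathrm{uu}}$,
such that:
\begin{itemize}
\item $\bigcap_{n\in\ZZ}f^n(Q)$ is a hyperbolic set on which $E^{\mathrm c}$ is
expanded;
\item every $\Delta\in\fB$ meets $K$, and $f(\Delta)$ contains a disc of $\fB$;
\item $\Wu(q)$ contains a disc $\Delta^{\mathrm u}$ in the $C^1$-interior of $\fB$.
\end{itemize}
\item \cite[Theorem~3.5(a)]{ABC} For $C^1$-generic $f\in\RT(M)$, the measures on
periodic orbits are dense among the invariant measures.
\end{enumerate}
The three properties in (R3) are part of the definition of a dynamical blender in
a flip-flop configuration with $q$. In \cite{BBD} such configurations are obtained
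by perturbation whenever two saddles of different indices lie robustly in one
chain recurrence class, as they do in $\RT(M)$; see also \cite[Section~6]{BDB}.

The next lemma is essentially \cite[Proposition~7.1]{BDB}. We include its
derivation from (R1) and (R2). It also follows from the recent result of Crovisier
and Potrie on the minimality of both strong foliations \cite{CP}, which we do not
need.

\begin{lem}\label{l.class}
If a saddle $q_g$ depends continuously on $g$ in an open set $\cW\subset\RT(M)$,
then $H(q_g)=M$ on an open and dense subset of $\cW$.
\end{lem}

\begin{proof}
The statement is local, so we may assume that there is a continuously varying
saddle $p_g$ of the other index. By (R1) and (R2) it suffices to show that one of
the two classes is $M$ when one strong foliation of $g$ has dense leaves. Passing
to $g^{-1}$ if necessary, let it be the strong unstable one, and let $q$ be the
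centre contracting saddle of the pair. By \eqref{e.local} every leaf meets
$\Ws(\cO(q))$. By transversality and compactness, so does every ball
$\Wuu_g(x,r)$, for some fixed $r$. Any disc in a leaf has an iterate containing
such a ball, and hence meets $\Ws(\cO(q))$. Applying this to small discs in the
dense leaf $\Wu(q)$ gives $H(q)=M$.
\end{proof}

\subsection{Existence of flip-flop families with visits}
Both theorems will follow from one proposition.

\begin{propo}\label{p.family}
Let $q$ be a centre contracting saddle of $f\in\RT(M)$, and let $\varphi$ be
continuous with $\int\varphi\,d\mu_q<0$. Assume the following.
\begin{itemize}
\item[$(\star)$] There are $R\ge1$, $\alpha>0$, $n_0$, and a compact piece $K$ of
$\Ws(\cO(q))$ such that, for all $x$ in a neighbourhood of $\cO(q)$ and all
$n\ge n_0$, some $y\in\Wuu_f(x,R)$ satisfies $S_n\varphi(y)>\alpha n$ and
$f^n(y)\in K$.
\end{itemize}
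Then there are $c,\delta>0$ and a neighbourhood $\cW$ of $f$ with this property: if
$g\in\cW$, $H(q_g)=M$, and $\varphi'$ is continuous with
$\|\varphi'-\varphi\|\le\delta$, then $g$ has an ergodic measure $\nu$ with support
$M$, entropy at least $c$, and $\int\varphi'\,d\nu=0$.
\end{propo}

\begin{proof}
Let $V\supset\cO(q)$ be an open set so small that $(\star)$ and \eqref{e.local}
hold for $x\in\overline V$. We consider only $g$ so close to $f$ that
\eqref{e.local} holds and $\cO(q_g)\subset V$. Put $r=R+1$, and take as plaques for
$g$ the balls
\[
D(x)=\Wuu_g(x,2r),\qquad x\in\overline V .
\]
Condition (F1) holds with $c_0=4r$. Suppose that $x\in\overline V$,
$y\in\Wuu_g(x,r)$, $g^n(y)\in V$, and $\lambda^n\le1/2$. Then
$C_n(y)=g^{-n}(D(g^n(y)))$ is a cylinder of length $n$, and backward contraction
gives
\begin{equation}\label{e.cyl}
C_n(y)\subset D(x),\qquad
d(g^i(z),g^i(y))\le2r\lambda^{n-i}\quad\text{for }z\in C_n(y),\ 0\le i\le n.
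\end{equation}

\smallskip\noindent\emph{Condition} (F2). After decreasing $\alpha$, for all large
$N$ and all $x\in\overline V$ there are $y^+,y^-\in\Wuu_f(x,R)$ with
\begin{equation}\label{e.open}
f^N(y^\pm)\in V\qquad\text{and}\qquad\pm S_N\varphi(y^\pm)>\alpha N .
\end{equation}
Indeed, take $y^-$ in $\Wloc(\cO(q))$, using \eqref{e.local}. To get $y^+$, fix $m$
with $f^m(K)\subset V$ and apply $(\star)$ with $n=N-m$. Let $\omega$ be the
modulus of continuity of $\varphi$. As $\omega(2r\lambda^i)\to0$, we can fix such
an $N$ with
\[
\lambda^N\le1/2\qquad\text{and}\qquad
3+\sum_{i=1}^N\omega(2r\lambda^i)<\alpha N .
\]
For this $N$ the conditions \eqref{e.open} are open in the point and in the
diffeomorphism. By continuity of the leaves and compactness of $\overline V$, there
is a neighbourhood $\cW$ of $f$ such that for all $g\in\cW$ and $x\in\overline V$
they hold, with $g$ in place of $f$, for some $y^\pm\in\Wuu_g(x,r)$. By
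\eqref{e.cyl}, the cylinders $C_N(y^\pm)$ lie in $D(x)$, and on them the Birkhoff
sums for $g$ satisfy $\pm S_N\varphi>3$. So (F2) holds for $g$ and $\varphi'$
whenever $\|\varphi'-\varphi\|\le\delta:=1/N$.

\smallskip\noindent\emph{Condition} (F3). Fix $g\in\cW$ with $H(q_g)=M$ and write
$\cO=\cO(q_g)$. A given nonempty open set $U$ contains a ball of radius $2\eta$
about a point $z\in\Ws(\cO)\cap\Wu(\cO)$. For each $q'\in\cO$ there is $i=i(q')\ge0$
with $g^{-i}(z)\in\Wuu_g(q',1)$. Take $n$ so large that $\lambda^n\le1/2$ and that,
for each of these $i$,
\[
n>i,\qquad g^{n-i}(z)\in V,\qquad 2r\lambda^{n-i}<\eta .
\]
By continuity of the leaves, $\cO$ has a neighbourhood $V'\subset V$ such that for
every $x'\in V'$ some $y\in\Wuu_g(x',r)$ satisfies $g^n(y)\in V$ and
$d(g^i(y),z)<\eta$ for one of these $i$. By \eqref{e.cyl}, $C_n(y)\subset D(x')$
and $g^i(C_n(y))\subset U$.

Now choose $m$ with $\lambda^m\le1/2$ and $g^m(\Wloc(\cO))\subset V'$. Given
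$x\in\overline V$, take $y_0\in\Wuu_g(x,1)\cap\Wloc(\cO)$ and put $x'=g^m(y_0)$.
The extension of $C_m(y_0)\subset D(x)$ by the cylinder $C_n(y)$ just found proves
(F3) with $n(U)=m+n$.

\smallskip
Theorem~\ref{t.criterion} now applies, with the same $N$ and the same integer
$A\ge\|\varphi\|+2$ for all $g$ and $\varphi'$. We take $c=(\log2)/(12AN^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.exponent}}
Take $f,q,K,Q,\fB$ as in (R3), and let $\varphi=\Jc_f$. Then
$\int\varphi\,d\mu_q<0$, and we check $(\star)$.

Every invariant measure supported in $Q$ gives $\varphi$ a positive integral. Hence
there is $\alpha>0$ such that the average of $\varphi$ exceeds $2\alpha$ along all
sufficiently long orbit segments in $Q$. Otherwise, a limit of the empirical
measures of ever longer segments would be an invariant measure on $Q$ with
nonpositive integral.

Let $\pi$ be the period of $q$, and choose $R$ with
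$\Delta^{\mathrm u}\subset\Wuu_f(q,R-1)$. If $x$ is close enough to $\cO(q)$, then
for some $0\le j<\pi$ the point $f^j(x)$ is so close to $q$ that
$\Wuu_f(f^j(x),R)$ contains a disc $\Delta_j\in\fB$. For $i\ge j$ choose
successively $\Delta_{i+1}\in\fB$ inside $f(\Delta_i)$. Given $n\ge\pi$, take $y$
with $f^n(y)\in K\cap\Delta_n$. Then $y\in\Wuu_f(x,R)$, and
$f^i(y)\in\Delta_i\subset Q$ for $j\le i\le n$. For large $n$, independently of
$x$,
\[
S_n\varphi(y)>2\alpha(n-\pi)-\pi\|\varphi\|>\alpha n .
\]
This is $(\star)$.

Let $c,\delta,\cW$ be given by Proposition~\ref{p.family}, and shrink $\cW$ so that
$\|\Jc_g-\Jc_f\|\le\delta$ for $g\in\cW$. By Lemma~\ref{l.class}, $H(q_g)=M$ on an
open and dense subset $\cW_f$ of $\cW$. Taking $\varphi'=\Jc_g$, we see that every
$g\in\cW_f$ has a nonhyperbolic ergodic measure with support $M$ and entropy at
least $c$. Let $\cZ(M)$ be the union of the sets $\cW_f$ over the dense set of $f$
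in (R3).\qed

\subsection{Proof of Theorem~\ref{t.average}}
It suffices to find, inside any nonempty open subset of $\cU$, a nonempty open set
on which the required measures exist with a uniform entropy bound. All
perturbations below stay in the given subset.

\smallskip\noindent\emph{Reduction to saddles of the same index.}
For an invariant measure $\mu$ write $\chi(\mu)=\int\Jc_f\,d\mu$ and
$a(\mu)=\int\varphi\,d\mu$. Suppose that $p=p_f$ and $q=q_f$ have different
indices. A small perturbation which keeps both orbits and multiplies $Df(p)$ by a
scalar close to $1$ changes $\chi(\mu_p)$, but not $\chi(\mu_q)$, $a(\mu_p)$, or
$a(\mu_q)$. So we may assume that
\[
\chi(\mu_p)\,a(\mu_q)\ne\chi(\mu_q)\,a(\mu_p).
\]
This condition is open, so we may also assume that $f$ satisfies (R4). Along the
segment from $\mu_q$ to $\mu_p$, the affine functions $\chi$ and $a$ both change
sign, and they vanish at different points. Take a measure strictly between these
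two zeros. Compared with one of the endpoints, it has the same sign of $\chi$ and
the opposite sign of $a$. By (R4), some periodic measure has these same signs. Its
orbit is hyperbolic because $\chi\neq0$.

In all cases we have two saddles of the same index, again called $p$ and $q$, with
$a(\mu_q)<0<a(\mu_p)$. Passing to inverses changes neither the invariant measures
nor their entropies, so we may assume that both saddles are centre contracting. By
Lemma~\ref{l.class}, after another perturbation we have $H(p_g)=H(q_g)=M$ for all
$g$ near $f$.

\smallskip\noindent\emph{Verification of $(\star)$.}
The unstable manifold of each of the two orbits is dense, so by \eqref{e.local} it
meets the stable manifold of the other. By invariance and transversality, there
are $R\ge1$ and compact pieces $K'$ of $\Ws(\cO(p))$ and $K$ of $\Ws(\cO(q))$ such
that $\Wuu_f(x,R)$ meets $K'$ for all $x$ near $\cO(q)$, and meets $K$ for all $x$
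near $\cO(p)$.

Given $x$ near $\cO(q)$, take $y'\in K'\cap\Wuu_f(x,R)$. For large $n$,
independently of $x$, the point $f^n(y')$ is near $\cO(p)$. So there is $y$ with
$f^n(y)\in K\cap\Wuu_f(f^n(y'),R)$. Then $y\in\Wuu_f(x,2R)$ and
$d(f^i(y),f^i(y'))\le R\lambda^{n-i}$ for $0\le i\le n$. Therefore, uniformly
in $x$,
\[
S_n\varphi(y)=S_n\varphi(y')+o(n)=n\,a(\mu_p)+o(n).
\]
Thus $(\star)$ holds with radius $2R$ and $\alpha=a(\mu_p)/2$.
Proposition~\ref{p.family} with $\varphi'=\varphi$ gives the required open
set.\qed

\end{document}
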